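\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\dbC{{\mathbb C}}\def\dbK{{\mathbb K}}\def\dbQ{{\mathbb Q}}
\def\dbR{{\mathbb R}}\def\dbZ{{\mathbb Z}}
\def\calD{{\mathcal D}}\def\calP{{\mathcal P}}
\def\eps{\varepsilon}\def\Gam{\Gamma}\def\lam{\lambda}\def\sig{\sigma}
\def\le{\leqslant}\def\ge{\geqslant}
\def\wh{\widehat}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[An optimal low-energy decomposition]{An optimal low-energy decomposition
relative to groups of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We split any set of $N$ complex numbers into a part of additive energy
$O(N^{7/3+\eps})$ and a part whose multiplicative energy along every group of
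rank $o(\log N)$ is at most $N^{7/3+o(1)}$. The exponent $7/3$ is the one
conjectured for the Balog--Wooley decomposition, and it is sharp.
\end{abstract}
\maketitle

\section{Introduction}
The sum-product problem of Erd\H os and Szemer\'edi \cite{ES} asks how far
additive and multiplicative structure can coexist in a finite set of numbers. For
finite sets $U,V\subset\dbC$, these structures are measured by the energies
\begin{align*}
E_+(U,V)&=\card\{(u_1,u_2,v_1,v_2)\in U^2\times V^2:u_1+v_1=u_2+v_2\},\\
E_\times(U,V)&=\card\{(u_1,u_2,v_1,v_2)\in U^2\times V^2:u_1v_1=u_2v_2\},
\end{align*}
and we abbreviate $E_+(U,U)$ and $E_\times(U,U)$ to $E_+(U)$ and $E_\times(U)$. By a
\emph{decomposition} of $A$ we mean a pair of disjoint sets $B$, $C$ with union
$A$. Balog and Wooley \cite[Theorem 1.1]{BW} proved that every set of $N$ real
numbers has a decomposition with
\begin{equation}\label{1.1}
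\begin{split}
\max\{E_+(B),E_\times(C)\}&\ll N^{3-\delta+\eps},\\
\max\{E_+(B,C),E_\times(B,C)\}&\ll N^{3-\delta/2+\eps},
\end{split}
\end{equation}
where $\delta=2/33$. In the first bound, $\delta$ was raised to $1/5$ by Konyagin and
Shkredov \cite{KS}, to $1/4$ by Rudnev, Shkredov and Stevens \cite{RSS}, to $7/26$ by
Shakan \cite{Sha} and to $3/11$ by Xue \cite{Xue}. Shakan also obtained the exponent
$11/4+\eps$ in the second bound. On the other side, the set
\begin{equation}\label{1.2}
\{(2m-1)2^n:1\le m\le P,\ 1\le n\le L\},
\end{equation}
with $P=L^2$, shows that the first exponent is at least $7/3$ (see \cite[\S2]{BW}).
It has been conjectured that $7/3$ is the truth (see \cite[Conjecture 1.5]{Xue}).

The multiplicative energy of (\ref{1.2}) comes from a group of rank one. The
counterexamples of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} to the real
sum-product conjecture use groups whose rank has order $\log N$. It is therefore
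natural to sort multiplicative energy by rank. For a subgroup $\Gam$ of
$\dbC^\times$, let $E_\times(U,V;\Gam)$ count those quadruples in the definition of
$E_\times(U,V)$ for which $u_1\in u_2\Gam$, and put
$E_\times(U;\Gam)=E_\times(U,U;\Gam)$. The rank of $\Gam$ is the dimension of
$\Gam\otimes\dbQ$. Our main result is proved in \S4.

\begin{theorem}\label{theorem1.1}
For each $\eps>0$ there is a number $D=D(\eps)$ with the following property. Every
set $A$ of $N$ complex numbers has a decomposition such that
$$\max\{E_+(B),E_+(B,C)\}\ll N^{7/3+\eps}$$
and, for every subgroup $\Gam$ of $\dbC^\times$ of finite rank $r$,
$$\max\{E_\times(C;\Gam),E_\times(C,B;\Gam)\}\ll D^rN^{7/3}.$$
\end{theorem}

One decomposition serves for all $\Gam$, and no arithmetic hypothesis is placed on
$A$. The exponent $7/3$ is optimal already when $\Gam$ is generated by $2$. Thus the
conjectured bound holds, for the mutual energies too, as far as multiplicative
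structure of rank $o(\log N)$ is concerned.

In \S5 we draw two consequences in which rank does not appear. The first is a
version of (\ref{1.1}) in which both additive energies are essentially as small as
the diagonal solutions allow.

\begin{theorem}\label{theorem1.2}
For each $\eps>0$ there is a number $\delta>0$ such that every set of $N$ complex
numbers has a decomposition with
$$\max\{E_+(B),E_+(B,C)\}\ll N^{2+\eps},\qquad
\max\{E_\times(C),E_\times(B,C)\}\ll N^{3-\delta}.$$
\end{theorem}

The second concerns higher moments, whose decompositions were studied by Shkredov
\cite{Shk} and Shakan \cite{Sha}. When $0\notin C$, let $r_{C/C}(\lam)$ count the pairs
$(c,c')\in C^2$ with $c/c'=\lam$, and put
$$M_k(C)=\sum_\lam r_{C/C}(\lam)^k,$$
so that $M_2(C)=E_\times(C)$. For $k\ge 2$, let $\kappa_k$ be the infimum of the
numbers $\beta$ such that, for large $N$, every set of $N$ real numbers has a
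decomposition with $0\notin C$,
$$E_+(B)\le N^{2+\beta}\quad\text{and}\quad M_k(C)\le N^{k+\beta}.$$
The sequence $(\kappa_k)$ is non-increasing. Its first term is the exponent $\kappa$
of \cite[Theorem 1.2]{BW}, and the conjecture above asserts that $\kappa_2=1/3$.

\begin{theorem}\label{theorem1.3}
One has $\kappa_k\ge 1/3$ for every $k\ge 2$, and $\kappa_k\to 1/3$ as $k\to\infty$.
\end{theorem}

Once mutual energies are included, the example (\ref{1.2}) can be improved. We show
in \S2 that the factors $N^\eps$ and $D^r$ in Theorem \ref{theorem1.1} cannot both be
replaced by powers of $\log N$.

\begin{theorem}\label{theorem1.4}
There is a constant $c>0$, and there are arbitrarily large sets of $N$ positive
integers, for which every decomposition satisfies
$$\max\{E_+(B),E_\times(C),E_\times(B,C)\}\ge
N^{7/3}\exp\bigl(c(\log N)^{3/4}/\log\log N\bigr).$$
The same holds with the multiplicative energies restricted to a suitable group of
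rank $O(\log N/\log\log N)$.
\end{theorem}

The method also treats $s$-fold energies. Let $E_+^{(s)}(B)$ count the solutions in
$B$ of $b_1+\dots+b_s=b_1'+\dots+b_s'$. Let $E_\times^{(s)}(C;\Gam)$ count the solutions
in $C$ of $c_1\cdots c_s=c_1'\cdots c_s'$ with $c_i\in c_i'\Gam$ for each $i$. In \S6 we
attain the exponent $(4s-1)/3$ that is forced by (\ref{1.2}).

\begin{theorem}\label{theorem1.5}
Let $s\ge 2$ and $\eps>0$. There is a number $D=D(s,\eps)$ such that every set of $N$
complex numbers has a decomposition with
$$E_+^{(s)}(B)\ll N^{(4s-1)/3+\eps}\quad\text{and}\quad
E_\times^{(s)}(C;\Gam)\ll D^rN^{(4s-1)/3}$$
for every subgroup $\Gam$ of $\dbC^\times$ of finite rank $r$.
\end{theorem}

We have not proved that $\kappa_2=1/3$, and we do not lower the known upper bound for
$\kappa_2$ itself. Theorem \ref{theorem1.1} says nothing about groups whose rank
exceeds a small multiple of $\log N$. This limitation is shared by any argument that
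works for all $s$: we explain in \S6 that, for large $s$, the exponential dependence
on $r$ in Theorem \ref{theorem1.5} is necessary.

The main new ingredient is Theorem \ref{theorem3.1}, a sharp bound for the additive
moments of a set $X$ that meets only $P$ cosets of $\Gam$. Apart from factors
$D^r|X|^\eps$, it gives $E_+(X)\ll |X|^2+|X|P^2$, where a direct use of the theorem of
Evertse, Schlickewei and Schmidt \cite{ESS} gives $|X|^2+|X|P^3$. Its proof rests on a
square function inequality. For integers, inequalities of this kind go back to Chang
\cite{Cha}, and martingale square functions were applied to the sum-product problem
by Hanson, Rudnev, Shkredov and Zhelezov \cite{HRSZ}. In $\dbC^\times$ one must also
separate algebraic units of very small height. We do this with the equidistribution
theorem of Bilu \cite{Bil}, and we then apply the inequality repeatedly to
differences. The greedy construction in \S4 follows the pattern of \cite{BW}. The
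combination of \cite{ESS} with the weak polynomial Freiman--Ruzsa theorem
\cite{GGMT} was used by Mudgal \cite{Mud} for sets with few products. Theorem
\ref{theorem1.2}, which does not need the full strength of Theorem \ref{theorem3.1},
is close in spirit to that work.

Implicit constants may depend on $\eps$ and on the orders of the moments involved,
but never on the sets or on $\Gam$. For a finite set $X\subset\dbC^\times$ we write
$$R_\Gam(X)=\card\{(x,y)\in X^2:x/y\in\Gam\}=\sum_\pi|X\cap\pi|^2,$$
where $\pi$ runs over the cosets of $\Gam$. Finally, $h(z)$ is the absolute
logarithmic Weil height of an algebraic number $z$.

\section{Lower bounds}
We first check that the example of Balog and Wooley applies to the restricted
energies. Let $A$ be the set (\ref{1.2}), let $N=LP$, and let $\Gam$ be generated by
$2$. Suppose that $X\subseteq A$ and $|X|\ge N/2$. The elements with a given value of
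$n$ have at most $sP$ distinct $s$-fold sums. Hence the inequalities of Cauchy and
H\"older give
\begin{equation}\label{2.1}
E_+^{(s)}(X)\ge \frac{|X|^{2s}}{sPL^{2s-1}}\gg LP^{2s-1}.
\end{equation}
Also $R_\Gam(X)\ge |X|^2/P\ge NL/4$. When $m_1,\dots,m_s$ are fixed, a product of $s$
elements takes at most $sL$ values, and fewer than $2L$ elements of $\Gam$ occur as
ratios. Therefore
\begin{equation}\label{2.2}
E_\times^{(s)}(X;\Gam)\ge \frac{R_\Gam(X)^s}{sL}\gg N^sL^{s-1},\qquad
M_k(X)\ge \frac{R_\Gam(X)^k}{(2L)^{k-1}}\gg N^kL.
\end{equation}
In any decomposition, one part contains half of $A$. On taking $P=L^2$, we see that
the exponents in Theorems \ref{theorem1.1} and \ref{theorem1.5} are optimal, and that
$\kappa_k\ge 1/3$.

To prove Theorem \ref{theorem1.4} we replace the prime $2$ by many small primes. The
extra additive solutions come from a pigeonhole argument with smooth numbers, an idea
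that we take from Erd\H os, Stewart and Tijdeman \cite{EST}.

\begin{proof}[The proof of Theorem \ref{theorem1.4}]
Let $p_1<p_2<\dots$ be the primes, let $r$ be large, and let $\Gam$ be generated by
$p_1,\dots,p_r$. Write $U(t)$ for the set of products $p_1^{e_1}\cdots p_r^{e_r}$ with
$0\le e_i<t$. Put
$$j=\bigl\lfloor \tfrac12(r^3/\log r)^{1/4}\bigr\rfloor,\quad L=r^{2r},\quad
H=\lfloor r^6e^{-j/r}\rfloor,\quad P=\lceil H^r/L\rceil .$$
With $\calP=\{p_{r+1},\dots,p_{r+P}\}$, define
$$X=U(r^2)\cdot\calP,\quad Z=U(H),\quad A=X\cup Z,\quad N=|A|.$$
Then $|X|=LP$, $|Z|=H^r$ and $N\asymp |X|\asymp|Z|\asymp L^3e^{-j}$. In particular,
\begin{equation}\label{2.3}
N^2L\asymp e^jLP^3\asymp e^{j/3}N^{7/3}.
\end{equation}
Let $X'\subseteq X$ and $Z'\subseteq Z$ contain at least half of $X$ and $Z$
respectively.

The set $U(r^2)\cdot Z$ has at most $(H+r^2)^r\ll N$ elements. By applying Cauchy's
inequality in each coset of $\Gam$, we find that
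\begin{equation}\label{2.4}
E_\times(X',Z';\Gam)\gg R_\Gam(X')|Z'|^2/N\gg N^2L.
\end{equation}

Next, let $\calD$ be the set of products of $j$ distinct primes from
$p_1,\dots,p_r$. All but at most $|X|/r$ elements of $X$ are divisible by
$p_1\cdots p_r$. Hence at least $|\calD|LP/3$ triples
$(u,d,p)\in U(r^2)\times\calD\times\calP$ have $udp\in X'$. By Cauchy's inequality, at
least $|\calD|^2LP^2/9$ tuples $(u,d,p,d',p')$ have both $x=udp$ and $y=ud'p'$ in $X'$.

On average, two elements of $\calD$ share $j^2/r$ primes. So at least
$|\calD|^2LP^2/18$ tuples remain after we discard those in which $d$ and $d'$ share
more than $18j^2/r$ primes. A tuple is determined by $x$, $y$ and $\gcd(d,d')$. Each
pair $(x,y)$ thus arises from at most $(r+1)^{18j^2/r}=e^{o(j)}$ of the remaining
tuples. The sums $x+y=u(dp+d'p')$ take at most $2Lp_r^jp_{r+P}$ values. We have
$|\calD|\ge (r/j)^j$, $p_r\le 2r\log r$ and $p_{r+P}\ll Pr\log r$. Cauchy's inequality
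therefore gives
\begin{equation}\label{2.5}
E_+(X')\ge LP^3\Bigl(\frac{r^4}{j^4p_r}\Bigr)^je^{-o(j)}\ge LP^38^je^{-o(j)}
\ge e^jLP^3.
\end{equation}

Now take any decomposition of $A$. If $B$ contains half of $X$, then (\ref{2.5})
bounds $E_+(B)$ from below. Otherwise $C$ contains half of $X$, and (\ref{2.4}) bounds
$E_\times(C;\Gam)$ or $E_\times(C,B;\Gam)$ from below, according as $C$ or $B$ contains
half of $Z$. Since $\log N\asymp r\log r$, we have
$j\asymp(\log N)^{3/4}/\log\log N$, and the theorem follows from (\ref{2.3}).
\end{proof}

\section{Additive moments of sets meeting few cosets}
Give $(\dbC,+)$ the discrete topology. All integrals and norms $\|\cdot\|_q$ below
refer to the Haar probability measure on its compact group of characters $\xi$. For a
finitely supported function $a$ we put $\wh a(\xi)=\sum_xa(x)\xi(x)$, and we identify a
set with its indicator function. Thus $E_+^{(s)}(X)=\|\wh X\|_{2s}^{2s}$. When $q$ is an
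even integer and $0\le a\le b$, one has $\|\wh a\|_q\le\|\wh b\|_q$.

This section is devoted to the following estimate, which has the shape of
Rosenthal's inequality for sums of independent random variables.

\begin{theorem}\label{theorem3.1}
Let $q\ge 2$ and $\eps>0$. There is a number $D=D(q,\eps)\ge 1$ with the following
property. If a finite set $X\subset\dbC^\times$ meets at most $P$ cosets of a group
$\Gam\subset\dbC^\times$ of rank at most $r$, then
$$\|\wh X\|_q\le D^{r+1}|X|^\eps\bigl(|X|^{1/2}+P\bigr).$$
\end{theorem}

By a \emph{kernel} on a finite set $X$ we mean a real symmetric positive
semidefinite matrix $G(x,y)$. Entrywise products of kernels are kernels. We write
$$S_G(\xi)=\sum_{x,y\in X}G(x,y)\xi(x-y).$$
There are real vectors $\phi(x)$ with $G(x,y)=\phi(x)\cdot\phi(y)$. Consequently
\begin{equation}\label{3.1}
S_G=|F|^2,\quad\text{where}\quad F(\xi)=\sum_{x\in X}\phi(x)\xi(x),
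\end{equation}
and $|\cdot|$ is the norm of the standard Hermitian product $\langle\cdot,\cdot\rangle$.
For the constant kernel $1$ we have $S_1=|\wh X|^2$. Our first lemma is a
vector-valued form of an argument of Chang \cite{Cha}.

\begin{lemma}\label{lemma3.2}
Let $s\ge 2$, and let $G$ and $G'$ be kernels on $X$ with non-negative entries.
Suppose that for every solution in $X$ of
\begin{equation}\label{3.2}
x_1+\dots+x_s=x_{s+1}+\dots+x_{2s}
\end{equation}
there are indices $i<j$ with $G'(x_i,x_j)\ge 1/2$. Then
$\|S_G\|_s\le 4s^2\|S_{GG'}\|_s$.
\end{lemma}

\begin{proof}
With sums taken over the solutions of (\ref{3.2}), we have
$$\int S_G^s=\sum_{\mathbf x}\prod_{m=1}^sG(x_m,x_{s+m})
\le 2\sum_{i<j}\sum_{\mathbf x}G'(x_i,x_j)\prod_{m=1}^sG(x_m,x_{s+m}).$$
Write $G'(x,y)=\sum_\alpha\psi_\alpha(x)\psi_\alpha(y)$ with each $\psi_\alpha$ real,
and put $F_\alpha=\sum_x\psi_\alpha(x)\phi(x)\xi(x)$. Then
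$\sum_\alpha|F_\alpha|^2=S_{GG'}$. For fixed $i<j$, the sum over $\mathbf x$ equals
$$\sum_\alpha\int\prod_{m=1}^s\langle H_m,H_{s+m}\rangle,$$
where $H_i=H_j=F_\alpha$ and every other $H_m$ is $F$. This is at most
$\int S_G^{s-1}S_{GG'}$, and hence at most $\|S_G\|_s^{s-1}\|S_{GG'}\|_s$. The lemma
follows on summing over the $s(2s-1)$ pairs of indices.
\end{proof}

We shall use Lemma \ref{lemma3.2} to separate numbers of different absolute values.
Units of small height must be separated by their arguments instead. For a non-zero
algebraic number $z$, let $\tau(z)$ be the average of
$$1-\frac{2}{\pi}|\arg z'|\qquad(-\pi<\arg z'\le\pi)$$
over the complex conjugates $z'$ of $z$ over $\dbQ$. Then $|\tau(z)|\le\tau(1)=1$. From
now on, $\dbK$ denotes a number field and $\sig$ runs over its embeddings in $\dbC$.
The next proof adapts M.~Riesz's treatment of conjugate functions for even exponents
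\cite{Rie}.

\begin{lemma}\label{lemma3.3}
Let $X$ be a finite subset of $\dbK^\times$. Then $T(x,y)=\tau(x/y)$ is a kernel on $X$.
If $s\ge 2$ is even and $G$ is any kernel on $X$, then
$$\|S_G\|_s\le c_s\|S_{GT}\|_s,\quad\text{where}\quad c_s=4s(8s)^{2s}.$$
\end{lemma}

\begin{proof}
Choose $\sig$ and $\theta\in[0,2\pi)$ uniformly at random, and put
$\chi(x)=\sgn\re(e^{i\theta}\sig x)$. Almost surely $\chi$ does not vanish on $X$. The
mean of $\chi(x)\chi(y)$ is $\tau(x/y)$, so $T$ is a kernel. With $F$ as in (\ref{3.1}),
put $F'=\sum_x\chi(x)\phi(x)\xi(x)$. The mean of $|F'|^2$ is $S_{GT}$.

Fix $\sig$ and $\theta$, and consider $\zeta=\langle F+F',F-F'\rangle$. Its frequencies
are differences $x-y$ with $\chi(x)=1$ and $\chi(y)=-1$. These satisfy
$\re(e^{i\theta}\sig(x-y))>0$, so no sum of $s$ of them vanishes. Hence
$\int\zeta^s=0$.

Write $U=|F|$, $V=|F'|$ and $W=U^2+V^2$. Then $\re\zeta=U^2-V^2$, and the imaginary
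part of $\zeta$ has modulus at most $2UV$. In particular $|\zeta|\le W$. Also
$0\le W-|U^2-V^2|\le 2UV$. Since $s$ is even, it follows that
$$|\zeta^s-W^s|\le|\zeta^s-(U^2-V^2)^s|+\bigl||U^2-V^2|^s-W^s\bigr|\le 4sUVW^{s-1}.$$
Where $UV\le W/(8s)$, the right hand side is at most $W^s/2$. Elsewhere both $U^2$ and
$V^2$ exceed $W/(8s)^2$, and the right hand side is at most
$2sW^s\le \tfrac12c_sU^{2s-2}V^2$. On integrating, we obtain
$$\int S_G^s\le\int W^s\le c_s\int S_G^{s-1}|F'|^2.$$
Now average over $\sig$ and $\theta$, and apply H\"older's inequality.
\end{proof}

\begin{lemma}\label{lemma3.4}
For each $\theta>0$ there are numbers $\eta\in(0,1]$ and $w$ such that at most $w$
non-zero algebraic numbers $z$ satisfy both $h(z)\le\eta$ and $|\tau(z)|>\theta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of distinct algebraic numbers $z_j\ne0$ with
$h(z_j)\to0$ and $|\tau(z_j)|>\theta$. Bilu's theorem \cite[Theorem 1.1]{Bil} states
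that, for any sequence of distinct numbers with heights tending to zero, the average
of a bounded continuous function on $\dbC^\times$ over the conjugates of $z_j$ tends to
its mean on the unit circle. The function $1-2|\arg z|/\pi$ has mean zero there. Thus
$\tau(z_j)\to0$, a contradiction.
\end{proof}

The degree of $\dbK$ is not under our control. The next lemma shows that $r$ well
chosen places are enough to reduce matters to numbers of small height.

\begin{lemma}\label{lemma3.5}
Let $\Gam\subset\dbK^\times$ be finitely generated, of rank at most $r$. There are
finite places $v_1,\dots,v_t$ and embeddings $\sig_1,\dots,\sig_\rho$ of $\dbK$, with
$t+\rho\le r$, having the following property. Let $0<\eta\le1\le\lam$. In any coset of
$\Gam$ in $\dbK^\times$, the elements $z$ satisfying
\begin{equation}\label{3.3}
\ord_{v_i}z=0\quad(1\le i\le t),\qquad
\bigl|\log|\sig_iz|\bigr|\le\lam\quad(1\le i\le\rho)
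\end{equation}
can be divided into at most $(7\lam/\eta)^r$ classes so that $h(z/z')\le\eta$ whenever
$z$ and $z'$ lie in the same class.
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_t$ so that the $\ord_{v_i}$ form a basis of the rational span of
the restrictions to $\Gam$ of all the $\ord_v$. Their common kernel $\Gam_0$ in $\Gam$
consists of units and has rank at most $r-t$. The elements under consideration lie in
one coset $z_0\Gam_0$.

Let $V$ be the real span of the vectors $(\log|\sig\gamma|)_\sig$ with
$\gamma\in\Gam_0$, and let $\rho=\dim V\le r-t$. If $\rho=0$, then all the quotients
$z/z'$ have height zero and one class suffices. Otherwise, choose $\rho$ coordinates
$\sig_1,\dots,\sig_\rho$ whose determinant on $V$ has the largest modulus, and use them
to identify $V$ with $\dbR^\rho$. The coordinate indexed by $\sig$ becomes a linear form
$b_\sig\cdot u$. The vectors $b_{\sig_i}$ form the standard basis, and any $\rho$ of the
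$b_\sig$ have determinant of modulus at most $1$.

With $d=[\dbK:\dbQ]$, consider the quadratic form
$$Q(u)=|u|^2+\frac{\rho}{d}\sum_\sig(b_\sig\cdot u)^2.$$
It has the shape $\sum_\sig m_\sig(b_\sig\cdot u)^2$, with $m_\sig\ge0$ and
$\sum_\sig m_\sig=2\rho$. By the Cauchy--Binet formula,
$$\det Q\le(2\rho)^\rho/\rho!\le(2e)^\rho.$$

By (\ref{3.3}), the points $u\in\dbR^\rho$ attached to the units $z/z_0$ lie in a
Euclidean ball of radius $\lam\sqrt\rho$. Take a maximal family of these points with
$Q(u-u')>\eta^2\rho$ for distinct members $u,u'$. The ellipsoids
$\{y:Q(y-u)\le\eta^2\rho/4\}$ around its members are disjoint, and they lie in a ball
of radius $(\lam+\eta/2)\sqrt\rho$. By comparing volumes, we see that the family has at
most
$$(\det Q)^{1/2}(2\lam/\eta+1)^\rho\le(7\lam/\eta)^\rho$$
members. Assign each $z$ to a member within $Q$-distance $\eta\sqrt\rho$ of its point.
If $z$ and $z'$ are assigned to the same member, then the mean square of
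$\log|\sig(z/z')|$ over $\sig$ is at most $4\eta^2$. Since $z/z'$ is a unit, its height
is half the mean of $\bigl|\log|\sig(z/z')|\bigr|$, and so is at most $\eta$.
\end{proof}

We can now assemble the square function inequality. For the rest of this section
$n=|X|\ge2$. We write $f_1\lesssim f_2$ to mean that, for each $\eps>0$, one has
$f_1\le D^{r+1}n^\eps f_2$ with $D$ depending only on $s$ and $\eps$.

\begin{lemma}\label{lemma3.6}
Let $s\ge2$ be even and let $\eps>0$. Let $X\subset\dbK^\times$, and let
$\Gam\subset\dbK^\times$ be finitely generated, of rank at most $r$. There is a function
$g:\dbK^\times\to[0,1]$, with $g(1)=1$, such that
\begin{equation}\label{3.4}
\|\wh X\|_{2s}^2\le D^{r+1}n^\eps\Bigl\|\sum_{x,y\in X}g(x/y)\xi(x-y)\Bigr\|_s,
\end{equation}
and such that every set $Z$ of at most $n^2$ elements of one coset of $\Gam$ satisfies
\begin{equation}\label{3.5}
\sum_{z\in Z}g(z)\le D^{r+1}.
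\end{equation}
Here $D$ depends only on $s$ and $\eps$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ with $c_s^4\le\theta^{-\eps}$, and take $\eta$ and $w$ from
Lemma \ref{lemma3.4}. Let $J$ be the least integer with $\theta^J\le n^{-2}$, so that
$c_s^{2J}\le c_s^2n^\eps$. Put $\lam=2\log(2s)$. With the places supplied by Lemma
\ref{lemma3.5}, define
$$g(z)=\tau(z)^{2J}\prod_{i=1}^t\mathbf 1\{\ord_{v_i}z=0\}
\prod_{i=1}^\rho\max\Bigl\{0,1-\frac{|\log|\sig_iz||}{\lam}\Bigr\}.$$
Each of the last $t+\rho$ factors, evaluated at $x/y$, is a kernel with non-negative
entries. In a solution of (\ref{3.2}), the least value of $\ord_{v_i}$ is attained at
least twice, and the two largest of the numbers $|\sig_ix_m|$ differ by a factor of at
most $2s-1$. So each of these kernels meets the hypothesis on $G'$ in Lemma
\ref{lemma3.2}. Starting from the constant kernel, apply that lemma $t+\rho$ times, and
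then apply Lemma \ref{lemma3.3} a total of $2J$ times. This gives (\ref{3.4}) with the
factor $(4s^2)^rc_s^2n^\eps$.

For (\ref{3.5}), note that $g$ vanishes unless (\ref{3.3}) holds. Let $Z_0$ be the part
of $Z$ in one of the classes of Lemma \ref{lemma3.5}. There are unit vectors $\phi(z)$,
for $z\in Z_0\cup\{1\}$, with $\phi(z)\cdot\phi(z')=\tau(z/z')^J$. Thus
$$\sum_{z\in Z_0}\tau(z)^{2J}=\sum_{z\in Z_0}(\phi(z)\cdot\phi(1))^2,$$
and this is at most the largest eigenvalue of the Gram matrix of the vectors $\phi(z)$
with $z\in Z_0$. By Lemma \ref{lemma3.4}, the absolute row sums of that matrix are at
most $w+n^2\theta^J\le w+1$. Hence the left hand side of (\ref{3.5}) is at most
$(w+1)(7\lam/\eta)^r$.
\end{proof}

Our last auxiliary result is proved by the path-counting argument of Schwartz,
Solymosi and de Zeeuw \cite{SSZ}. It uses \cite[Theorem 1.1]{ESS}, which states the
following for $t\ge2$ and $a_1,\dots,a_t\in\dbC^\times$. In a subgroup of
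$(\dbC^\times)^t$ of rank $\varrho$, the equation $a_1z_1+\dots+a_tz_t=1$ has at most
$\exp((6t)^{3t}(\varrho+1))$ solutions in which no non-empty subsum vanishes.

\begin{lemma}\label{lemma3.7}
Let $\pi$ be a coset of a group $\Gam\subset\dbC^\times$ of rank at most $r$. Then
$$\card\{(x,y)\in X^2:x-y\in\pi\}\lesssim n.$$
\end{lemma}

\begin{proof}
We may suppose that $-1\in\Gam$. Join $x,y\in X$ when $x-y\in\pi$. If this graph has
$\Delta n$ edges, then it has a subgraph of minimum degree at least $\Delta$. Fix an
integer $t\ge\max\{2,1/\eps\}$. We may suppose that $\Delta\ge2^t$.

From a fixed vertex of the subgraph, form walks with steps $z_1,\dots,z_t\in\pi$ having
no vanishing non-empty subsum. At each stage at most $2^{t-1}$ steps are forbidden, so
there are at least $(\Delta/2)^t$ such walks. None returns to its starting point. By
the theorem just quoted, applied to $\Gam^t$, at most $\exp((6t)^{3t}(tr+1))$ of them
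end at any given vertex. Thus $(\Delta/2)^t\le n\exp((6t)^{3t}(tr+1))$, and the lemma
follows.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem3.1}]
The case $|X|\le1$ is trivial, and it is enough to treat $q=2,4,8,\dots$. The case
$q=2$ is Parseval's identity. We assume the theorem for $q=s$, where $s$ is even, and
deduce it for $q=2s$.

We may replace $\Gam$ by the group generated by those quotients of elements of $X$
that lie in $\Gam$. Consider the $\dbQ$-algebra generated by the numbers $x$, $1/x$ and
$1/(x-y)$, for distinct $x,y\in X$. By the Nullstellensatz it has a homomorphism to a
number field $\dbK$. This map sends $X$ injectively into $\dbK^\times$. It does not
decrease $E_+^{(s)}(X)$, and it increases neither the rank of $\Gam$ nor the number of
cosets meeting $X$. We may therefore suppose that $X$ and $\Gam$ lie in $\dbK^\times$.

Take $g$ from Lemma \ref{lemma3.6}, with its parameter $\eps$ as small as we please.
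Put $a(0)=0$ and
$$a(\delta)=\sum_{\substack{x,y\in X\\ x-y=\delta}}g(x/y)\qquad(\delta\ne0).$$
Then (\ref{3.4}) gives
\begin{equation}\label{3.6}
\|\wh X\|_{2s}^2\lesssim n+\|\wh a\|_s.
\end{equation}

In each coset $\pi$ of $\Gam$, choose an element $\delta_\pi$ at which $a$ is largest.
Consider the pairs $(x,y)\in X^2$ for which $x-y$ is one of the $\delta_\pi$. Such a pair
is determined by the coset $y\Gam$ and the ratio $z=x/y\ne1$. Indeed, these determine
the coset $\pi$ containing $x-y=y(z-1)$, and then $y=\delta_\pi/(z-1)$. When $x\Gam$ and
$y\Gam$ are fixed, the ratios $z$ lie in one coset and number at most $n^2$. It follows
from (\ref{3.5}) that
\begin{equation}\label{3.7}
\sum_\pi a(\delta_\pi)\lesssim P^2.
\end{equation}
Lemma \ref{lemma3.7} shows that $\sum_{\delta\in\pi}a(\delta)\lesssim n$ for each $\pi$.
Hence
\begin{equation}\label{3.8}
\sum_\delta a(\delta)^2\le\sum_\pi a(\delta_\pi)\sum_{\delta\in\pi}a(\delta)
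\lesssim P^2n.
\end{equation}

The function $a$ is bounded by $n$ and is supported on at most $n^2$ points. Its values
not exceeding $1/n$ therefore contribute at most $n$ to $\|\wh a\|_s$. Divide the rest of
the support into the $O(\log n)$ sets
$$X_u=\{\delta:u<a(\delta)\le2u\}\qquad(u=2^i/n,\ i\ge 0,\ u<n).$$
Suppose that $X_u$ meets $P_u$ cosets of $\Gam$. By (\ref{3.7}) and (\ref{3.8}), we have
$uP_u\lesssim P^2$ and $u|X_u|^{1/2}\lesssim Pn^{1/2}$. The inductive hypothesis now gives
$$\|\wh a\|_s\le n+\sum_u2u\|\wh{X_u}\|_s\lesssim n+\sum_uu\bigl(|X_u|^{1/2}+P_u\bigr)
\lesssim n+P^2.$$
In view of (\ref{3.6}), this completes the induction.
\end{proof}

\section{Low-energy decompositions}
All our upper bounds come from the following decomposition, in which the parameter $L$
sets the balance between the two parts.

\begin{theorem}\label{theorem4.1}
Let $q\ge2$ and $\eps>0$. There is a number $D=D(q,\eps)\ge1$ with the following
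property. Let $A$ be a set of $N$ complex numbers, and let $1\le L\le N$. Then $A$ has a
decomposition with $0\notin C$,
\begin{equation}\label{4.1}
\|\wh B\|_q\ll N^\eps\bigl(N/L+N^{3/4}L^{-1/4}\bigr)
\end{equation}
and, for every subgroup $\Gam$ of $\dbC^\times$ of finite rank $r$,
\begin{equation}\label{4.2}
R_\Gam(C)\le2D^{r+1}NL.
\end{equation}
\end{theorem}

\begin{proof}
Let $D_0$ be the constant in Theorem \ref{theorem3.1}, and put $D=D_0^4$. Begin with
$C=A\setminus\{0\}$. Suppose that (\ref{4.2}) fails for some group $\Gam$ of rank $r$.
Let $X$ be the union of those sets $C\cap\pi$, with $\pi$ a coset of $\Gam$, that have at
least $D^{r+1}L$ elements. The other cosets contribute at most $D^{r+1}NL$ to
$R_\Gam(C)$. Consequently
$$|X|^2\ge R_\Gam(X)>D^{r+1}NL,$$
while $X$ meets at most $|X|/(D^{r+1}L)$ cosets. Theorem \ref{theorem3.1} then gives
\begin{equation}\label{4.3}
\|\wh X\|_q\le N^\eps|X|\bigl((NL)^{-1/4}+L^{-1}\bigr),
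\end{equation}
a bound in which $r$ no longer appears.

Remove $X$ from $C$, and repeat for as long as (\ref{4.2}) fails for some group. Each
step removes at least one element, so the process stops. Put $B=A\setminus C$. Apart
possibly from $0$, this is the disjoint union of the sets removed. On summing
(\ref{4.3}) over these sets, we obtain (\ref{4.1}).
\end{proof}

To pass from (\ref{4.1}) to energies, let $s\ge2$ and $q>2s$, and define $p>2$ by
$2/p+(2s-2)/q=1$. Any finite set $Y$ satisfies $\|\wh Y\|_p^p\le|Y|^{p-1}$, by Parseval's
identity and the trivial bound on $\wh Y$. H\"older's inequality therefore yields
\begin{equation}\label{4.4}
\int|\wh B|^{2s-2}|\wh Y|^2\le\|\wh B\|_q^{2s-2}|Y|^{1+(2s-2)/q}.
\end{equation}
When $s=2$, the left hand side is $E_+(B,Y)$.

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
Suppose that $1\le L\le N^{1/3}$, so that $N^{3/4}L^{-1/4}\le N/L$. Apply Theorem
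\ref{theorem4.1} with $q>4+4/\eps$, and with $\eps/4$ in place of $\eps$. By (\ref{4.4}),
$$E_+(B,A)\ll N^{3+\eps}L^{-2}.$$
In a solution of $c_1a_1=c_2a_2$ with $c_1,c_2\in C$, the value of $a_2$ is determined by
the other variables. Hence (\ref{4.2}) gives
$$E_\times(C,A;\Gam)\le R_\Gam(C)N\ll D^rN^2L.$$
The theorem is the case $L=N^{1/3}$.
\end{proof}

The estimates (\ref{2.1}) and (\ref{2.2}) show that the pair of bounds just obtained is
sharp, apart from the factors $N^\eps$ and $D^r$, throughout the range
$1\le L\le N^{1/3}$.

\section{Popular ratios}
We next show that (\ref{4.2}) leaves $C$ with few very popular ratios. The following
lemma is a standard consequence of the weak polynomial Freiman--Ruzsa theorem of
Gowers, Green, Manners and Tao \cite[Theorem 1.3]{GGMT}. That theorem states that if
$V\subset\dbZ^m$ is finite and $|V+V|\le K|V|$, with $K\ge2$, then $V$ has a subset of at
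least $K^{-O(1)}|V|$ elements whose affine dimension is $O(\log K)$.

\begin{lemma}\label{lemma5.1}
There is an absolute constant $c_1\ge 1$ with the following property. If
$S\subset\dbC^\times$ is finite and non-empty, $K\ge2$ and $E_\times(S)\ge|S|^3/K$, then
some coset of a group of rank at most $c_1\log K$ contains at least $K^{-c_1}|S|$ elements
of $S$.
\end{lemma}

\begin{proof}
The Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality (see \cite{TV})
provide $S'\subseteq S$ with $|S'|\ge K^{-O(1)}|S|$ and $|S'S'S'|\le K^{O(1)}|S'|$. The group
generated by $S$, taken modulo its torsion, is isomorphic to some $\dbZ^m$. Let $V$ be
the image of $S'$ there, and let $f$ be the size of the largest fibre of $S'\to V$. Then
$$f|V+V|\le|S'S'S'|\le K^{O(1)}f|V|.$$
So there is $V'\subseteq V$, with $|V'|\ge K^{-O(1)}|V|$, such that $V'-V'$ generates a group
of rank $O(\log K)$. By Ruzsa's covering lemma, $K^{O(1)}$ cosets of this group cover
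$V$. Its preimage has the same rank, and one coset of the preimage contains
$K^{-O(1)}|S'|$ elements of $S'$.
\end{proof}

The next proof uses the iteration of symmetry sets that underlies the asymmetric
Balog--Szemer\'edi--Gowers theorem (see \cite[\S2.6]{TV}).

\begin{lemma}\label{lemma5.2}
Let $D\ge1$ and $\eps>0$. There is a number $c=c(D,\eps)>0$ with the following property.
Let $L\ge1$, let $C\subset\dbC^\times$ have at most $N$ elements, and suppose that
(\ref{4.2}) holds for all groups of finite rank. Then
$$\card\{\lam:r_{C/C}(\lam)\ge N^{1-c}\}\ll_{D,\eps}LN^\eps.$$
\end{lemma}

\begin{proof}
Let $J$ be a large integer, and put $c=2^{-J-1}/J$. We may suppose that $N$ is large in
terms of $J$. Define $\alpha_0=N^{-c}$ and $\alpha_{j+1}=\alpha_j^2/2$, so that
$\alpha_J\ge N^{-1/J}$. The sets
$$S_j=\{\lam:r_{C/C}(\lam)\ge\alpha_jN\}$$
increase with $j$ and have at most $N^2$ elements. We may suppose that $S_0$ is
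non-empty. There is then an index $j<J$ with $|S_{j+1}|\le N^{2/J}|S_j|$.

Put $C_\lam=\{x\in C:\lam x\in C\}$. By Cauchy's inequality,
$$\sum_{\lam,\mu\in S_j}r_{C/C}(\lam/\mu)\ge\sum_{\lam,\mu\in S_j}|C_\lam\cap C_\mu|
\ge\alpha_j^2N|S_j|^2.$$
No term exceeds $N$, so at least $\alpha_{j+1}|S_j|^2$ pairs have $\lam/\mu\in S_{j+1}$.
Therefore
$$E_\times(S_j)\ge\alpha_{j+1}^2|S_j|^4/|S_{j+1}|\ge N^{-4/J}|S_j|^3.$$
By Lemma \ref{lemma5.1}, there is a group $\Gam$ of rank $r\le(4c_1/J)\log N$ with a coset
$\lam_0\Gam$ containing at least $N^{-4c_1/J}|S_0|$ elements of $S_j$. It follows that
$$N^{1-(4c_1+1)/J}|S_0|\le\sum_{\lam\in\lam_0\Gam}r_{C/C}(\lam)
=\sum_\pi|C\cap\pi||C\cap\lam_0\pi|\le R_\Gam(C).$$
By (\ref{4.2}), the right hand side is at most $2DLN^{1+4c_1(\log D)/J}$. The lemma follows
when $J$ is large enough in terms of $D$ and $\eps$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
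We may suppose that $\eps<1/2$. Apply Theorem \ref{theorem4.1} with $L=N^{1-\eps}$, with
$q>8/\eps$, and with $\eps/8$ in place of $\eps$. Then $\|\wh B\|_q^2\ll N^{1+3\eps/4}$, and
(\ref{4.4}) gives $E_+(B,A)\ll N^{2+\eps}$.

By Lemma \ref{lemma5.2}, there is a number $c=c(\eps)>0$ such that only
$O(N^{1-\eps/2})$ ratios satisfy $r_{C/C}(\lam)\ge N^{1-c}$. With $A'=A\setminus\{0\}$, we
conclude that
$$E_\times(C,A)\le N^2+\sum_\lam r_{C/C}(\lam)r_{A'/A'}(\lam)\ll N^{3-\eps/2}+N^{3-c}.$$
Thus we may take $\delta=\min\{\eps/2,c\}$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.3}]
The lower bound was established in \S2. Given $\eps>0$, take the decomposition used for
Theorem \ref{theorem1.1}. It has $E_+(B)\ll N^{7/3+\eps}$, and it satisfies (\ref{4.2})
with $L=N^{1/3}$. Lemma \ref{lemma5.2} supplies $c=c(\eps)>0$ such that only
$O(N^{1/3+\eps})$ ratios satisfy $r_{C/C}(\lam)\ge N^{1-c}$. Since
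$\sum_\lam r_{C/C}(\lam)\le N^2$, we have
$$M_k(C)\ll N^{k+1/3+\eps}+N^{2+(1-c)(k-1)}.$$
The first term dominates once $k\ge1+1/c$. Hence $\kappa_k\le1/3+\eps$ for all such $k$.
\end{proof}

\section{Higher order energies}
\begin{proof}[The proof of Theorem \ref{theorem1.5}]
Apply Theorem \ref{theorem4.1} with $L=N^{1/3}$, with $q>2s+4s/\eps$, and with
$\eps/(4s)$ in place of $\eps$. On taking $Y=B$ in (\ref{4.4}), we obtain
$$E_+^{(s)}(B)\ll N^{2(2s-2)/3+1+\eps}=N^{(4s-1)/3+\eps}.$$
A solution counted by $E_\times^{(s)}(C;\Gam)$ is determined by the pairs $(c_i,c_i')$ with
$i<s$, together with $c_s$. By (\ref{4.2}), therefore,
$$E_\times^{(s)}(C;\Gam)\le R_\Gam(C)^{s-1}N\ll D^{(s-1)r}N^{(4s-1)/3}.$$
It remains only to rename $D^{s-1}$ as $D$.
\end{proof}

We close by justifying the remark in \S1 on the dependence on rank. For each fixed large
$s$, Bloom, Sawin, Schildkraut and Zhelezov \cite[Theorem 1.4 and \S4]{BSSZ} construct
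arbitrarily large sets $A$ of $N$ units, in totally real fields of degree $O_s(\log N)$,
whose $s$-fold sum set and $s$-fold product set both have at most
$N^{O(\log s/\log\log s)}$ elements. Let $\Gam$ be the unit group of the field, so that
$A\subset\Gam$ and $\Gam$ has rank $O_s(\log N)$. By Cauchy's inequality, every subset $X$
containing half of $A$ satisfies
$$\min\{E_+^{(s)}(X),E_\times^{(s)}(X;\Gam)\}\gg N^{2s-O(\log s/\log\log s)}.$$
When $s$ is large, this exceeds $N^{(4s-1)/3+1}$. For such $s$, and for $\eps<1$, the
factor $D^r$ in Theorem \ref{theorem1.5} thus cannot be replaced by $e^{o(r)}$. We do not
know whether it can be so replaced in Theorem \ref{theorem1.1}.

\end{document}
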